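\documentclass[10pt]{article}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\Rs}{\mathcal R}
\newcommand{\Wr}{W^{\mathrm{res}}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\re}{Re}

\title{Asymptotic expansions up to the critical order for the viscous Jordan-Moore-Gibson-Thompson equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider global solutions of the viscous Jordan-Moore-Gibson-Thompson (JMGT) equation in $\R^n$. Chen and Takeda found their first-order profiles for $n\geqslant2$ and their second-order profiles for $n\geqslant3$. We determine these profiles in the remaining dimensions. For every $n\geqslant2$ and exponentially localized data, we then continue the expansion up to the relative order $t^{-n/2}$, where infinitely many exponents accumulate. What happens there depends on the parity of $n$. For odd $n$, the series converges below an explicit critical mass, and its sum has relative error $t^{-n/2}(\ln t)^C$. For even $n$, it diverges for every nonzero mass, with at most one exception if $n=2$. Truncating it after about $\log_2\ln t$ steps nevertheless gives the error $t^{-n/2}(\ln t)^C\exp\big((\ln\ln t)^2/(2\ln2)\big)$.

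\medskip
\noindent\textbf{AMS Classification (2020)} Primary: 35B40; Secondary: 35C20, 35L75, 76Q05.
\end{abstract}

\section{Introduction}
\subsection{Background of the model}
Sound of finite amplitude in a thermoviscous gas is classically described by Kuznetsov's equation. If heat conduction obeys Cattaneo's law instead of Fourier's, signals travel at finite speed, and the velocity potential solves the JMGT equation \cite{Jordan}. With unit speed of sound, the Cauchy problem reads
\begin{equation}\label{JMGT}
\begin{cases}
\tau\psi_{ttt}+\psi_{tt}-\Delta\psi-(\delta+\tau)\Delta\psi_t=\partial_t\big(a\psi_t^2+|\nabla\psi|^2\big),&x\in\R^n,\ t>0,\\
(\psi,\psi_t,\psi_{tt})(0,x)=(\psi_0,\psi_1,\psi_2)(x),&x\in\R^n.
\end{cases}
\end{equation}
Here $\tau>0$ is the relaxation time, $\delta>0$ is the diffusivity of sound, and $a=B/(2A)>0$ is the parameter of nonlinearity. With $\nu:=\delta/2$, the linearized equation is governed for large time by the diffusion waves
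\[
J_0:=\F^{-1}\Big(\frac{\sin(|\xi|t)}{|\xi|}e^{-\nu|\xi|^2t}\Big),\qquad J_1:=\F^{-1}\big(\cos(|\xi|t)e^{-\nu|\xi|^2t}\big).
\]

\subsection{Earlier research on large-time profiles}
Decay estimates for the linearized problem were obtained in \cite{PS,CI}, and global small solutions of \eqref{JMGT} in $\R^3$ were constructed in \cite{RS}. Chen and Takeda \cite{CT} proved global existence for all $n\geqslant1$. They also found the first-order profile for $n\geqslant2$ and the second-order profile for $n\geqslant3$, with little-$o$ remainders \cite[Theorems 4.1 and 4.2]{CT}. For $n=1$ they identified only the leading term of $\psi$ in $L^2$. Models with other dampings were treated afterwards in \cite{CLPQ,CLL}, and second-order profiles for compressible flows in \cite{KO}. We are not aware of a second-order profile for \eqref{JMGT} when $n\leqslant2$, or of a further term in any dimension.

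Several of the effects found below have precedents. For one-dimensional viscous conservation laws, the leading profiles are Burgers waves \cite{LZ}. For the $p$-system, van Baalen, Popovi\'c and Wayne \cite{BPW} discovered a convergent sequence of corrections with dyadic exponents; see \cite{Koike,LSWX} for pointwise versions. In statistical physics, mode-coupling theory formally predicts the exponents $3-2^{-j}$ in the dispersion relation of three-dimensional fluids \cite{ED,PR}. Our equation \eqref{renewal} is a deterministic counterpart of the self-consistent equations of that theory. Logarithmic second-order profiles are known for critical parabolic problems \cite{Zuazua,FN}.

\subsection{Purposes of this paper}
Put
\[
\Psi:=\psi_1+\tau\psi_2-a\psi_1^2-|\nabla\psi_0|^2,\qquad M:=\int_{\R^n}\Psi\dd x .
\]
We call $M$ the mass. Our first purpose is to remove the restrictions on the dimension in \cite[Theorems 4.1 and 4.2]{CT}. For $n=2$, Theorem \ref{T2} gives the complete second-order profile, and in particular
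\[
\psi=MJ_0+\frac{(a+1)M^2}{16\pi\delta}(\ln t)\,J_1+O(t^{-1/2})\quad\text{in }L^2(\R^2).
\]
For $n=1$, Theorem \ref{T1} gives the first two profiles, which are nonlinear.

Our main purpose is to continue the expansion for all $n\geqslant2$. Theorem \ref{Texp} reaches every order below $t^{-n/2}$, relative to the leading term. In the physical dimensions the relative orders are
\begin{align*}
n=2:&\quad 1,\ t^{-1/2}\ln t,\ t^{-1/2},\ t^{-3/4},\ t^{-7/8},\ t^{-15/16},\dots\to t^{-1},\\
n=3:&\quad 1,\ t^{-1/2},\ t^{-3/4},\ t^{-1},\ t^{-9/8},\ t^{-5/4},\ t^{-21/16},\dots\to t^{-3/2}.
\end{align*}
One might hope that finite sums of diffusion waves approximate $\psi$ to every order, as they do for the linearized equation. Corollary \ref{Cor} disproves this for all small solutions with $M\ne0$. Theorem \ref{Tend} reaches the critical order $t^{-n/2}$ itself, up to slowly varying factors. In odd dimensions and below an explicit critical mass, this is done by summing the series. In even dimensions the series diverges and has to be truncated at a time-dependent place. For $n\geqslant2$, smallness of the data is used only to guarantee the decay estimates \eqref{decay}.

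\subsection{Notations}
Let $\widehat g(\xi)=\F g(\xi)=\int e^{-ix\cdot\xi}g\dd x$. Throughout,
\[
r=|\xi|,\quad \omega=\xi/r,\quad z=ir,\quad \theta\in\Sp:=\Sp^{n-1},\quad\mu=\omega\cdot\theta,
\]
and $z^\alpha$, $\ln z$ are principal values. For a time variable $\sigma\geqslant1$ we write
\[
X=\sigma r,\qquad Y=\sigma r^2,\qquad T=r^{-2},\qquad \E_\beta=\sigma^{-\beta}\langle X\rangle^{\beta-1}.
\]
Note that $\E_n\lesssim\E_\beta$ if $\beta\leqslant n$ and $r\leqslant1$. The symbols $\lesssim_*$ and $O_*$ allow the loss of a fixed power of the logarithm of $e+{}$time or, for functions of $\xi$ alone, of $\ln(e+1/r)$. We set
\[
U=(\psi_t,\nabla\psi),\qquad Q(V,V')=aV_0V_0'+\sum_{j=1}^nV_jV_j',\qquad f=Q(U,U),
\]
as well as $M_j=\int\psi_j\dd x$, $P=\int x\Psi\dd x$ and $\mathcal A_s=(H^{s+2}\cap L^1)\times(H^{s+1}\cap L^1)\times(H^s\cap L^1)$, where always $s>\max\{n/2-1,0\}$. The norm
\[
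\|g\|_{t,m}:=t^{n/4}\|\langle\sqrt t\,\xi\rangle^m\widehat g\|_{L^2}
\]
is the $H^m$ norm of $t^{n/2}g(\sqrt t\,\cdot)$. Since $s+1>n/2$, we have for $0\leqslant m\leqslant s+1$
\begin{equation}\label{prod}
\|g_1g_2\|_{L^1}\lesssim t^{-n/2}\|g_1\|_{t,0}\|g_2\|_{t,0},\qquad \|g_1g_2\|_{t,m}\lesssim t^{-n/2}\|g_1\|_{t,s+1}\|g_2\|_{t,m}.
\end{equation}

\section{Reduction to the acoustic mode}
\subsection{Preliminaries: The class of solutions}
\begin{prop}[{\cite[Theorem 3.1]{CT}} and interpolation]\label{Pex}
Let $n\geqslant1$. If $\epsilon:=\|(\psi_0,\psi_1,\psi_2)\|_{\mathcal A_s}$ is small enough, then \eqref{JMGT} has a unique solution $\psi\in\bigcap_{\ell=0}^2\mathcal C^\ell([0,\infty),H^{s+2-\ell})$, and
\begin{equation}\label{decay}
\|\partial_t^\ell\psi(t)\|_{\dot H^k}\leqslant C_\psi(1+t)^{-\frac n4-\frac{k+\ell-1}2}\qquad(\ell=0,1,2,\ \ k\geqslant0,\ \ 1\leqslant k+\ell\leqslant s+2)
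\end{equation}
with $C_\psi\lesssim\epsilon$.
\end{prop}

\noindent\textbf{Standing assumption.} From now on $\psi$ is a real solution with this regularity, with data in $\mathcal A_s$ and $|x|\Psi\in L^1$, which satisfies \eqref{decay} for some $C_\psi<\infty$.

\medskip
By \eqref{prod},
\begin{equation}\label{fdec}
\|f(t)\|_{L^1}+\|f(t)\|_{1+t,s+1}+(1+t)^{1/2}\|f_t(t)\|_{1+t,s}\lesssim C_\psi^2(1+t)^{-n/2}.
\end{equation}
If $|m(t,\sigma,\xi)|\lesssim re^{-cr^2(t-\sigma)}$, then for $t\geqslant1$
\begin{equation}\label{Duh}
\Big\|\int_0^tm(t,\sigma,D)g(\sigma)\dd\sigma\Big\|_{t,s+\frac74}\lesssim t^{-\frac12}\int_0^{t/2}\|g(\sigma)\|_{L^1}\dd\sigma+t^{\frac12}\sup_{t/2\leqslant\sigma\leqslant t}\|g(\sigma)\|_{t,s+1}.
\end{equation}
Indeed, we use $|\widehat g|\leqslant\|g\|_{L^1}$ on $[0,t/2]$ and $\langle\sqrt t\,r\rangle^{3/4}|m|\lesssim t^{3/8}(t-\sigma)^{-7/8}$ on $[t/2,t]$.

\subsection{Amplitudes}
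The characteristic polynomial is $\Pi(\Lambda)=\tau\Lambda^3+\Lambda^2-(\delta+\tau)z^2\Lambda-z^2$. The implicit function theorem, applied to $\Lambda/z$, yields a root $\lambda$ such that
\[
\lambda=z+\nu z^2+O(z^3),\qquad \kappa:=2\lambda/\Pi'(\lambda)=1+(\nu-\tau)z+O(z^2)
\]
are power series in $z$ with real coefficients. Fix a small $r_0\in(0,1)$ such that they converge for $|z|\leqslant2r_0$, and let $\chi$ be the indicator function of $\{r\leqslant r_0\}$. The other two roots are $\bar\lambda$ and $-1/\tau+O(r^2)$.

We say that $V(t,\xi)$ is an \emph{amplitude of $\psi$ with error $\varepsilon(t)$} if, for large $t$,
\begin{equation}\label{amp}
\big\|\partial_t^\ell\psi(t)-\re\F^{-1}\big(\chi\lambda^{\ell-1}e^{\lambda t}V\big)\big\|_{\dot H^k}\lesssim t^{-\frac n4-\frac{k+\ell-1}2}\varepsilon(t)\qquad(\ell=0,1,2,\ \ 0\leqslant k\leqslant s+2-\ell).
\end{equation}
These are the norms used in \cite{CT}. To first order, the amplitude $M$ corresponds to $\psi\sim MJ_0$. Define
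\begin{align}
W^{\rm in}&:=\kappa\big(\widehat\Psi+\tau\lambda\widehat\psi_1+z^2\lambda^{-1}\widehat\psi_0\big)=M+z\big(M_0+\tau M_1+(\nu-\tau)M-\omega\cdot P\big)+o(r),\label{Win}\\
u(t,\xi)&:=\chi e^{\lambda t}W^{\rm in}+\chi\kappa\lambda\int_0^te^{\lambda(t-\sigma)}\widehat f(\sigma,\xi)\dd\sigma.\label{u}
\end{align}

\begin{prop}\label{Pred}
For every $n\geqslant1$, $e^{-\lambda t}u$ is an amplitude of $\psi$ with error $t^{-n/2}$.
\end{prop}
\begin{proof}
Let $K_j$ be the linear propagator of the datum $\psi_j$. For $\ell\leqslant2$,
\[
\partial_t^\ell\widehat\psi=\sum_{j=0}^2\partial_t^\ell\widehat K_j\widehat\psi_j+\frac1\tau\int_0^t\partial_t^\ell\widehat K_2(t-\sigma)\partial_\sigma\widehat f\dd\sigma.
\]
For $r\geqslant r_0$ we have $|\partial_t^\ell\widehat K_j|\lesssim r^{\ell-j}e^{-ct}$ by \cite[Section 2.1]{CT}. For $r\leqslant r_0$ the right-hand side is the sum, over the three roots $\Lambda$, of
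\[
\frac{\Lambda^\ell}{\Pi'(\Lambda)}\Big(e^{\Lambda t}\big(z^2\Lambda^{-1}\widehat\psi_0+(1+\tau\Lambda)\widehat\psi_1+\tau\widehat\psi_2\big)+\int_0^te^{\Lambda(t-\sigma)}\partial_\sigma\widehat f\dd\sigma\Big).
\]
Let $m=\max\{k+\ell-2,0\}$. By \eqref{fdec}, the high frequencies and the real root contribute to the $\dot H^k$ norm at most
\[
Ce^{-ct}+C\int_0^te^{-c(t-\sigma)}\|\partial_\sigma f\|_{\dot H^m}\dd\sigma\lesssim t^{-\frac{3n}4-\frac{m+1}2},
\]
and $m+1\geqslant k+\ell-1$. After an integration by parts, the roots $\lambda,\bar\lambda$ contribute $\re\F^{-1}\big(\lambda^{\ell-1}(u+\chi\kappa\widehat f(t))\big)$. Since $f$ is real, the part containing $\widehat f(t)$ has the multiplier $\chi\re(\kappa\lambda^{\ell-1})$, which is bounded also for $\ell=0$. Its $\dot H^k$ norm is therefore at most $C\|f(t)\|_{\dot H^{\max\{k+\ell-1,0\}}}$, and \eqref{fdec} applies again.
\end{proof}

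\section{Second-order profiles for $n\geqslant2$}
\subsection{Main result and discussion}
\begin{theorem}\label{T2}
Let $L_0=(a+1)M^2/(8\pi\delta)$ if $n=2$, and $L_0=0$ if $n\geqslant3$. Then
\[
M_{\rm non}:=\lim_{t\to\infty}\Big(\int_0^t\!\!\int_{\R^n}f\dd x\dd\sigma-L_0\ln t\Big)
\]
exists, and $M+z(b_0-\omega\cdot P-L_0\ln z)$ is an amplitude of $\psi$ with error $o(t^{-1/2})$. Here
\[
b_0=M_0+\tau M_1+(\nu-\tau)M+M_{\rm non}+L_0(\ln2-\gamma_{\rm E}),
\]
and $\gamma_{\rm E}$ is Euler's constant. In particular, for $n=2$ and $k,\ell$ as in \eqref{amp},
\begin{equation}\label{log}
\Big\|\partial_t^\ell\psi-M\partial_t^\ell J_0-\frac{L_0}2(\ln t)\partial_t^\ell J_1\Big\|_{\dot H^k}\lesssim t^{-\frac{1+k+\ell}2}.
\end{equation}
If moreover $M\neq0$, then $\|\partial_t^\ell(\psi-MJ_0)\|_{\dot H^k}\simeq t^{-\frac{1+k+\ell}2}\ln t$ for large $t$.
\end{theorem}

\begin{remark}
For $n\geqslant3$ this is the profile of \cite[Theorem 4.2]{CT}, although some factors and signs differ from those in the arXiv version of that paper. In particular, Duhamel's formula carries a factor $1/\tau$, so that no $\tau$ multiplies the quadratic terms in $\Psi$. This does not affect Proposition \ref{Pex}.
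\end{remark}

\subsection{The source generated by the leading profile}
Let $V^0:=Me^{z\sigma-\nu Y}(1,\omega)$, $U^0:=\re\F^{-1}V^0=M(J_1,\nabla J_0)$ and $f^0:=Q(U^0,U^0)$. Proposition \ref{Pred}, \eqref{fdec}, \eqref{Duh} and \eqref{Win} give $\|U-U^0\|_{\sigma,s+1}\lesssim_*\sigma^{-1/2}$. Hence
\begin{equation}\label{ff0}
\|f-f^0\|_{L^1}+\|f-f^0\|_{\sigma,s+1}\lesssim_*\sigma^{-(n+1)/2}.
\end{equation}

For any $U'=\re\F^{-1}V$, with $\eta_\pm=\eta\pm\xi/2$, we have
\begin{equation}\label{conv}
\begin{gathered}
\F Q(U',U')=\frac1{2(2\pi)^n}\Big(I_-(\xi)+\frac{I_+(\xi)+\overline{I_+(-\xi)}}2\Big),\\
I_-=\int Q\big(V(\eta_+),\overline{V(\eta_-)}\big)\dd\eta,\qquad I_+=\int Q\big(V(\eta_+),V(-\eta_-)\big)\dd\eta.
\end{gathered}
\end{equation}
We use prolate spheroidal coordinates $\rho>r/2$, $\theta\in\Sp$. With $\varrho=(\rho^2-r^2/4)^{1/2}$,
\begin{equation}\label{coord}
\eta=\varrho\theta+\frac{(\xi\cdot\theta)\xi}{4(\rho+\varrho)},\qquad|\eta_\pm|=\rho\pm\frac{r\mu}2,\qquad \mathrm d\eta=|\eta_+||\eta_-|\varrho^{n-3}\dd\rho\dd\theta.
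\end{equation}
If $V$ oscillates like $e^{z\sigma}$, the phases in $I_-$ and $I_+$ become exactly $X\mu$ and $2\sigma\rho$.

In the plane, the resonant self-interaction of the wave front has to be kept. For $n=2$ define, with $\sqrt{-1}=i$,
\begin{align}
h(Y)&:=\frac{a+1}{(2\pi)^{3/2}}e^{-\delta Y/4}\int_0^\infty e^{-\delta\rho^2}\sqrt{\rho^2-Y/4}\dd\rho,\notag\\
\Rs[g]&:=\mathbf 1_{X\geqslant1}M^2\sigma^{-1}X^{-1/2}\re\big(e^{i(X-\pi/4)}g(Y)\big),\notag\\
\Wr(\sigma,\xi)&:=\frac{e^{i\pi/4}}2M^2r^{3/2}\Big(\int_0^Y\frac{e^{\nu y}h(y)-h(0)}{y^{3/2}}\dd y-\frac{2h(0)}{\sqrt Y}\Big).\label{Wres}
\end{align}
We have $(Y\partial_Y)^mh=O(e^{-cY})$ for all $m$, and $|h'(Y)|\lesssim\ln(2/Y)$ for $Y\leqslant1$. Consequently $|e^{\lambda\sigma}\Wr|\lesssim(r/\sigma)^{1/2}e^{-cY}$ for $r\leqslant r_0$. For $n\geqslant3$ we put $\Rs=0$ and $\Wr=0$.

A \emph{multipole} is a function
\begin{equation}\label{multi}
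\sigma^{-\gamma}(\ln\sigma)^pz^k\int_\Sp e^{z\sigma\mu}g(\theta,\omega)\dd\theta\qquad(p,k\in\mathbb N_0),
\end{equation}
where $g$ is a real homogeneous polynomial of degree $k$ in $\omega$ with coefficients in $\mathcal C^\infty(\Sp)$. Its \emph{order} is $\gamma+k$ and its \emph{excess} is $2\gamma+k-n$.

\begin{lemma}\label{Lf0}
Let $\sigma\geqslant1$ and $r\leqslant r_0$. Then
\begin{align}
\widehat{f^0}&=\Rs[h]+O\big(\sigma^{-n/2}X^{-1}e^{-cY}\big)&&\text{if }X\geqslant1,\label{f0a}\\
\widehat{f^0}&=m^0+\Rs[h-h(0)]+O_*(\E_n)&&\text{if }Y\leqslant1.\label{f0b}
\end{align}
Here $m^0$ is a finite sum of multipoles of excess $0$, with $p=0$ and $k$ even. For $n=2$,
\[
m^0=\frac{L_0}{2\pi\sigma}\int_\Sp e^{z\sigma\mu}\dd\theta.
\]
\end{lemma}
\begin{proof}
Put $e_\mu=(1-\mu^2)/4$. Then $|\eta_+||\eta_-|=\varrho^2+e_\mu r^2$ and $\eta_+\cdot\eta_-=\varrho^2-e_\mu r^2$. So \eqref{conv} and \eqref{coord} give
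\[
\widehat{f^0}=\frac{M^2}{2(2\pi)^n}\int_\Sp\Big(\sigma^{-n/2}e^{iX\mu}g^0(\mu,Y)+e^{-\delta Y\mu^2/4}\re\big((a-1)R_{n-1}+(a+1)e_\mu r^2R_{n-3}\big)\Big)\dd\theta,
\]
where
\begin{gather*}
g^0=e^{-\delta Y\mu^2/4}\big((a+1)\phi_{n-1}(Y)+(a-1)e_\mu Y\phi_{n-3}(Y)\big),\\
\phi_m(Y)=\int_{\sqrt Y/2}^\infty e^{-\delta\rho^2}(\rho^2-Y/4)^{m/2}\dd\rho,\qquad R_m=\int_{r/2}^\infty e^{2i\sigma\rho-\delta\sigma\rho^2}\varrho^m\dd\rho.
\end{gather*}
All $\mu$-derivatives of $g^0$ are $O(e^{-cY})$. Let $Y\leqslant1$. Expanding the binomial on $\rho\geqslant\sqrt Y$, we see that $\phi_m$ is a polynomial of degree less than $(m+1)/2$, up to $O(Y^{(m+1)/2}\ln(2/Y))$. Thus $g^0$ is a polynomial in $(Y,Y\mu^2)$ of degree less than $n/2$, plus a remainder which is $O(Y^{n/2}\ln(2/Y))$ with all its $\mu$-derivatives. The polynomial defines $m^0$. For $n=2$ it is the constant $(a+1)/(2\delta)$.

In $R_m$ we move the contour to $\rho=r/2+e^{i\pi/8}w$, $w>0$. There $\re\rho^2\geqslant r^2/4$ and $|\varrho|^2\simeq w(r+w)$, so that
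\[
|R_m|\lesssim e^{-\delta Y/4}\int_0^\infty e^{-c\sigma w}\big(w(r+w)\big)^{m/2}\dd w.
\]
It follows that
\[
|R_{n-1}|\lesssim e^{-\delta Y/4}\sigma^{-n}\langle X\rangle^{\frac{n-1}2},\qquad r^2|R_{n-3}|\lesssim e^{-\delta Y/4}\sigma^{-n}\langle X\rangle^{\frac{n+1}2}.
\]
Both are $O(e^{-\delta Y/4}\E_n)$, except for the second one when $n=2$ and $X\geqslant1$. In that case we replace $e^{-\delta\sigma\rho^2}(\rho+r/2)^{-1/2}$ by its value at $w=0$, with relative error $O(w/r+\sigma w(r+w))$. This gives
\[
R_{-1}=e^{-\delta Y/4}\Big(\sqrt{\pi/(2X)}\,e^{i(X+\pi/4)}+O\big((1+Y)X^{-3/2}\big)\Big).
\]

For $X\geqslant1$ we now apply \eqref{A1}, to $g^0$ for \eqref{f0a} and to its remainder for \eqref{f0b}. Here $\E_n\simeq\sigma^{-n/2}X^{-1}Y^{n/2}$. When $n=2$, the stationary points $\mu=\pm1$ produce $\re h$, and $R_{-1}$ produces $i\operatorname{Im}h$, that is, the part $\rho<\sqrt Y/2$ of the integral defining $h$. For $X<1$ the trivial bound on the remainder suffices.
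\end{proof}

\subsection{An amplitude independent of time}
We stop each frequency at its diffusive time $T=r^{-2}$. For $r\leqslant r_0$ let
\begin{equation}\label{W}
W(\xi):=W^{\rm in}+\kappa\lambda\int_0^Te^{-\lambda\sigma}\widehat f(\sigma,\xi)\dd\sigma-\Wr(T,\xi).
\end{equation}

\begin{prop}\label{Pfreeze}
$W(\xi)+\Wr(t,\xi)$ is an amplitude of $\psi$ with error $O_*(t^{-n/2})$.
\end{prop}
\begin{proof}
For $r\leqslant r_0$,
\begin{equation}\label{diff}
u-e^{\lambda t}(W+\Wr)=\int_T^te^{\lambda(t-\sigma)}\big(\kappa\lambda\widehat f-e^{\lambda\sigma}\partial_\sigma\Wr\big)\dd\sigma.
\end{equation}
The contribution of $f-f^0$ from $\max\{T,t/2\}\leqslant\sigma\leqslant t$ is supported in $r\geqslant t^{-1/2}$. By \eqref{Duh} and \eqref{ff0}, it is $O_*(t^{-n/2})$ in the norm $\|\cdot\|_{t,s+1}$. We claim that the rest of \eqref{diff} is
\begin{equation}\label{pt}
O_*\big(t^{-n/2}\min\{1,tr\}^{1/2}e^{-cr^2t}\big).
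\end{equation}
Multiplying by $r^{k+\ell-1}$, taking $L^2$ norms and using Proposition \ref{Pred} then proves the assertion.

Let first $r\geqslant1/t$, and put $t_0=\min\{t,T\}$. Between $t$ and $T$ we have $X\geqslant1$ and $|e^{\lambda(t-\sigma)}|e^{-cY}\lesssim e^{-c'r^2t}$. The remaining part of $f-f^0$ contributes $O_*(rt_0^{-(n-1)/2}e^{-cr^2t})$, and the remainder in \eqref{f0a} contributes $O(t_0^{-n/2}e^{-cr^2t})$. Both are of size \eqref{pt}.

For $n=2$ we split $\Rs[h]=\Rs_++\Rs_-$ according to the phases $e^{\pm iX}$. By \eqref{Wres}, $\partial_\sigma\Wr=ze^{-z\sigma+\nu Y}\Rs_+$. Since $r_0$ is small and $r\sqrt X=\sqrt{rY}$,
\[
|\kappa\lambda\Rs_+-e^{\lambda\sigma}\partial_\sigma\Wr|\lesssim r^2\sigma^{-1}X^{-1/2}e^{-cY}\lesssim r\sigma^{-1}X^{-1}e^{-c'Y},
\]
which has the size of the remainder just treated. For $\Rs_-$ we integrate the factor $e^{-(\lambda+z)\sigma}$ by parts. As $|\lambda+z|\simeq r$, the result is $O(t_0^{-1}e^{-cr^2t})$.

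Let now $r<1/t$. By the same estimates, the interval $[1/r,T]$ contributes $O(r^{n/2}|\ln r|^C)$. On $[t,1/r]$ we use \eqref{fdec} and the bound on $\Wr$. This gives $O(rt^{1-n/2}|\ln r|)$ and, for $n=2$, also $O((r/t)^{1/2})$. Thus \eqref{pt} holds in this range too.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
\begin{lemma}\label{Llog}
For $n=2$,
\[
\kappa\lambda\int_1^Te^{-\lambda\sigma}\big(m^0+\Rs[h-h(0)]\big)\dd\sigma-\Wr(T,\xi)=z\int_1^\infty e^{-z\sigma}m^0\dd\sigma+O_*(r^2),
\]
and the first term on the right equals $L_0z(\ln2-\gamma_{\rm E}-\ln z)+O(r^2)$.
\end{lemma}
\begin{proof}
Replacing $\kappa\lambda e^{-\lambda\sigma}$ by $ze^{-z\sigma+\nu Y}$ costs $O_*(r^2)$. By \eqref{A1}, $m^0=\Rs[h(0)]+O(\sigma^{-1}\langle X\rangle^{-3/2})$. Therefore the two integral terms differ by
\[
z\int_{1/r}^Te^{-z\sigma}\Rs\big[e^{\nu Y}h-h(0)\big]\dd\sigma-z\int_T^\infty e^{-z\sigma}\Rs[h(0)]\dd\sigma+O_*(r^2).
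\]
The parts with phase $e^{-2iX}$ are $O_*(r^2)$ after one integration by parts. With $y=\sigma r^2$, the other parts equal
\[
\frac{e^{i\pi/4}}2M^2r^{3/2}\Big(\int_r^1\frac{e^{\nu y}h(y)-h(0)}{y^{3/2}}\dd y-2h(0)\Big)=\Wr(T,\xi)+O_*(r^2).
\]
The last assertion follows from \eqref{A2} with $\gamma=1$ and $w=z(1-\mu)$, because $\ln(1-\mu)$ has mean $-\ln2$ on the circle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $Y\leqslant1$. If $n\geqslant3$, then $\widehat f=O(\sigma^{-3/2})$. If $n=2$, then $\widehat f-m^0-\Rs[h-h(0)]=O_*(\sigma^{-3/2})$ by \eqref{ff0} and \eqref{f0b}. In both cases the function tends to $\int f\dd x-L_0/\sigma$ as $r\to0$. Hence $M_{\rm non}$ exists. Dominated convergence in \eqref{W}, together with \eqref{Win} and Lemma \ref{Llog}, gives
\[
W=M+z(b_0-\omega\cdot P-L_0\ln z)+o(r).
\]
Omitting $\Wr$ causes an error $O(t^{-3/4})$, so Proposition \ref{Pfreeze} proves the assertion on the amplitude. Estimate \eqref{log} follows from $-\ln z=\frac12\ln t-\ln(\sqrt t\,z)$, and the lower bound follows from \eqref{A3}.
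\end{proof}

\section{Expansions up to the critical order for $n\geqslant2$}
\subsection{Main results and discussion}
In this section we assume in addition that, for some $\epsilon_1>0$,
\begin{equation}\label{loc}
e^{\epsilon_1|x|}(\psi_0,\nabla\psi_0,\psi_1,\nabla\psi_1,\psi_2)\in L^2,
\end{equation}
and we take $2r_0<\epsilon_1$. Put
\[
\alpha_j:=n(1-2^{-j}),\qquad \Omega(\beta):=\frac{\pi(a+1)}{4(2\pi)^n\delta^\beta}\int_\Sp(1-\theta_1)^{\beta-1}\dd\theta,\qquad M_{\rm c}:=\frac1{2\Omega(n)}.
\]
Thus $\alpha_0=0$ and $\alpha_{j+1}=(n+\alpha_j)/2$.

Let $\alpha$ be a dyadic rational with reduced denominator $2^q$, and let $p\in\mathbb N_0$, where $p=0$ if $n$ is odd. The \emph{generation} of the pair $(\alpha,p)$ is
\[
\mathrm g(\alpha,p):=\begin{cases}q&\text{if $n$ is odd},\\ p&\text{if $n$ is even and }q=0,\\ p+q+1&\text{if $n$ is even and }q\geqslant1.\end{cases}
\]
The pair is \emph{admissible} if $\alpha_{\mathrm g(\alpha,p)}\leqslant\alpha<n$. Only finitely many admissible pairs have $\alpha<\alpha_j$. Exactly one pair $(\alpha_j,p_j)$ has generation $j$. An \emph{admissible term} is a function $c(\omega)z^\alpha(\ln z)^p$ with $(\alpha,p)$ admissible and $c\in\mathcal C^\infty(\Sp)$ real.

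\begin{theorem}\label{Texp}
Let $n\geqslant2$ and assume \eqref{loc}. There is a unique formal series of admissible terms whose partial sums satisfy
\begin{equation}\label{Wj}
W=W_j+O_*(r^{\alpha_j}),\qquad W_j:=\sum_{\alpha<\alpha_j}\sum_pc_{\alpha,p}(\omega)z^\alpha(\ln z)^p\qquad(j\geqslant1).
\end{equation}
For every $j\geqslant1$, $W_j+\Wr$ is an amplitude of $\psi$ with error $O_*(t^{-\alpha_j/2})$. The coefficients $c_j:=c_{\alpha_j,p_j}$ are constants, which depend on the data only through $M=c_0$.
\begin{description}
\item[(i)] If $n$ is odd, then $c_{j+1}=(-1)^{\frac{n-1}2}\iota_jM\Omega(\alpha_{j+1})c_j$, where $\iota_0=1$ and $\iota_j=2$ for $j\geqslant1$. In particular $|c_j|\simeq|M|\,(|M|/M_{\rm c})^j$.
\item[(ii)] If $n$ is even and $M\neq0$, then no $c_j$ vanishes and $|c_j|=2^{j^2/2+O(j)}$. For $n=2$ we exclude here at most one further value $M=M_*(a,\delta)\neq0$.
\end{description}
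\end{theorem}

The terms $c_jz^{\alpha_j}(\ln z)^{p_j}$ do not tend to zero in case (ii), nor in case (i) when $|M|\geqslant M_{\rm c}$. In these cases the series diverges at every $\xi\neq0$.

\begin{coro}\label{Cor}
Let $n\geqslant2$, assume \eqref{loc}, and let $M\ne0$ (and $M\neq M_*$ if $n=2$). No finite sum of functions
\[
t^{-\alpha/2}(\ln t)^p\re\F^{-1}\big(e^{it|\xi|}S(\sqrt t\,\xi)\big)\qquad(\alpha,p\in\R,\ S\in L^2)
\]
approximates $\psi_t$ in $L^2$ with an error which is $O(t^{-n/4-N/2})$ for all $N<n$.
\end{coro}

The tail of the series is generated by the real-linear operator
\[
\K Z(\xi):=\frac{(a+1)M}{(2\pi)^n}\,z\int_{\R^n}\frac{(-w)^{n-1}\re Z(\eta)}{(\delta|\eta|^2)^{n-1}(\delta|\eta|^2+w)}\dd\eta,\qquad w=z\Big(1-\frac{\omega\cdot\eta}{|\eta|}\Big).
\]

\begin{theorem}\label{Tend}
Let $n\geqslant2$, assume \eqref{loc}, and fix $j_0$ with $\alpha_{j_0}\geqslant n-\frac12$. There is a finite sum $Z_0$ of admissible terms such that $W_{j_0}+\sum_{j\geqslant0}\K^jZ_0$ is a regrouping of the series in Theorem \ref{Texp}. With $C$ independent of $J\geqslant1$, its partial sums $W^{[J]}:=W_{j_0}+\sum_{j<J}\K^jZ_0$ satisfy, for $r\leqslant r_0$,
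\begin{equation}\label{unif}
|W-W^{[J]}|\leqslant C^Jr^{n-2^{-J}}\times\begin{cases}1&\text{if $n$ is odd},\\2^{J^2/2}&\text{if $n$ is even}.\end{cases}
\end{equation}
Let $J(t)=\lceil\log_2\ln t\rceil$.
\begin{description}
\item[(i)] If $n$ is odd, $W^{[J(t)]}$ is an amplitude of $\psi$ with error $O_*(t^{-n/2})$. If $|M|<M_{\rm c}$, then $W^{[J]}$ converges uniformly on $\{r\leqslant r_0\}$, and its limit is an amplitude with error $O_*(t^{-n/2})$.
\item[(ii)] If $n$ is even, $W^{[J(t)]}+\Wr$ is an amplitude of $\psi$ with error
\[
O_*\Big(t^{-n/2}\exp\frac{(\ln\ln t)^2}{2\ln2}\Big).
\]
\end{description}
\end{theorem}

\begin{remark}
For $n=3$ one finds $c_1=-\frac{(a+1)M^2}{24\pi}(2/\delta)^{3/2}$ and $M_{\rm c}=3\pi\delta^3/(a+1)$. So for $M\neq0$ the remainder after the second-order profile has relative size exactly $t^{-3/4}$, whereas it is $O(t^{-1})$ for the linearized equation.
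\end{remark}

\begin{remark}
The constant $1/(2\ln2)$ matches the smallest of the terms $c_jz^{\alpha_j}(\ln z)^{p_j}$. In the situation of Theorem \ref{Texp}(ii), their modulus at the dominant frequency $r=t^{-1/2}$ is at least
\[
t^{-n/2}\exp\Big(\frac{\ln2}2j^2-C(j+1)+n2^{-j-1}\ln t\Big)\geqslant t^{-n/2}\exp\Big((1-o(1))\frac{(\ln\ln t)^2}{2\ln2}\Big),
\]
uniformly in $j$. To see this, distinguish whether or not $2^j\leqslant\ln t/(\ln\ln t)^3$.
\end{remark}

\noindent\textbf{Plan of the proofs.} A term of size $r^\alpha$ in $W$ interacts with the leading wave and produces a source of mass $\sigma^{-(n+\alpha)/2}$ near the sphere $|x|=\sigma$. At times $\sigma\simeq1/r$ this source returns a term of size $r^{(n+\alpha)/2}$ to $W$. Step A evaluates the time integral in \eqref{W}, and Step B computes the sources. Step C iterates the two. Step D turns the iteration into a linear equation, which provides constants uniform in $J$.

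\subsection{Step A. Time integrals}
By a \emph{polynomial} we mean a finite sum $\sum_lz^l\pi_l(\omega)$ with real $\pi_l\in\mathcal C^\infty(\Sp)$. A function $E(\sigma,\xi)$ is called \emph{regular} if for $X<1$ it is a power series $\sum_lz^le_l(\sigma,\omega)$ with two properties. First, each $e_l$ is a real polynomial in $\omega$ of degree at most $l$. Second, the series converges and is uniformly bounded for complex $|z|<2\min\{r_0,1/\sigma\}$. Multipoles of positive order, the factor $\kappa\lambda z^{-1}e^{-\lambda\sigma}$, and products of regular functions are regular.

\begin{lemma}\label{Lreg}
The function $\widehat f$ is regular, and $W^{\rm in}+\kappa\lambda\int_0^1e^{-\lambda\sigma}\widehat f\dd\sigma$ is a polynomial up to $O(r^n)$.
\end{lemma}
\begin{proof}
Let $b=\delta+\tau$ and consider the positive definite density
\[
\mathsf e=\tau\psi_{tt}^2+b|\nabla\psi_t|^2+2\nabla\psi\cdot\nabla\psi_t+2b^{-1}|\nabla\psi|^2+\psi_t^2.
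\]
Since $U$ is bounded, $|f_t|\lesssim\sqrt{\mathsf e}$. So \eqref{JMGT} gives $\partial_t\mathsf e=2\operatorname{div}\big(\psi_{tt}(b\nabla\psi_t+\nabla\psi)\big)+O(\mathsf e)$, as is justified by mollifying in $x$. We multiply by $e^{2\epsilon_1\min\{|x|,R\}}$, apply Gronwall's lemma and let $R\to\infty$. This yields $\int e^{2\epsilon_1|x|}f(\sigma)\dd x\leqslant Ce^{C\sigma}$. By H\"older's inequality and \eqref{fdec},
\[
\int e^{|z||x|}f(\sigma)\dd x\leqslant Ce^{C|z|\sigma}\qquad(\sigma\geqslant0,\ |z|\leqslant2r_0).
\]
As $\widehat f=\int e^{-z\omega\cdot x}f\dd x$, both assertions follow, the one on $W^{\rm in}$ from \eqref{loc}.
\end{proof}

\begin{lemma}\label{Lrem}
Let $1\leqslant\beta\leqslant n$. If $E$ is regular and $E=O_*(\E_\beta)$ for $Y\leqslant1$, then $z\int_1^TE\dd\sigma$ is a polynomial up to $O_*(r^\beta)$.
\end{lemma}
\begin{proof}
On $[1/r,T]$ we have $\E_\beta\simeq r^{\beta-1}/\sigma$, so this interval contributes $O_*(r^\beta)$.

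Let $\sigma\geqslant1/r_0$ and regard $E$ as a function of $X\in[0,1)$. It is $O_*(\sigma^{-\beta})$ and has a bounded holomorphic extension to $|X|<2$. Its Taylor polynomial of degree $C\ln(e+\sigma)$ approximates it in $\mathcal C^n([0,1))$ within $O(\sigma^{-n})$. Markov's inequality therefore shows that $\|E\|_{\mathcal C^n([0,1))}=O_*(\sigma^{-\beta})$. Hence, for $X<1$,
\[
E=\sum_{l<\beta-1}z^le_l(\sigma,\omega)+O_*(\sigma^{-\beta}X^{\beta-1}),\qquad e_l=O_*(\sigma^{l-\beta}).
\]
For $\sigma\leqslant1/r_0$ this is immediate from regularity. We integrate over $[1,1/r]$ and use $r^{l+1}\int_{1/r}^\infty|e_l|\dd\sigma=O_*(r^\beta)$.
\end{proof}

\begin{lemma}\label{Lint}
Let $m$ be a multipole \eqref{multi} of order $\beta$. Suppose that its excess is at least $0$ if $n\geqslant3$, and at least $1$ if $n=2$. Up to a polynomial and $O_*(r^n)$, the function $\kappa\lambda\int_1^Te^{-\lambda\sigma}m\dd\sigma$ is a finite sum of terms
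\[
c(\omega)z^{\beta+l}(\ln z)^{p'},\qquad l\in\mathbb N_0,\quad\beta+l<n,\quad p'\leqslant\begin{cases}p&\text{if }\beta\notin\mathbb Z,\\p+1&\text{if }\beta\in\mathbb Z,\end{cases}
\]
with real smooth $c$. If $\beta<n$, the terms with $l=0$ are, up to a polynomial,
\begin{equation}\label{top}
(-\partial_\gamma)^p\Big[\Gamma(1-\gamma)z^{\gamma+k}\int_\Sp(1-\mu)^{\gamma-1}g\dd\theta\Big],
\end{equation}
where at an integer $\gamma$ the polar part of the bracket is discarded.
\end{lemma}
\begin{proof}
The factor $\kappa\lambda z^{-1}e^{-(\lambda-z)\sigma}$ is a power series in $(z,z^2\sigma)$ with real coefficients and constant term $1$. We keep the terms of degree less than $n$, with remainder $O(r^n+Y^n)$. Multiplication by $z$ or by $z^2\sigma$ raises the order by one and does not lower the excess. We are thus led to the integrands
\[
z^{k'}\sigma^{-\gamma'}(\ln\sigma)^p\int_\Sp e^{-z\sigma(1-\mu)}g\dd\theta,
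\]
of order $\beta'=\gamma'+k'\in\beta+\mathbb N_0$ and excess $e'=2\gamma'+k'-n$.

Suppose that $\beta'\geqslant n$. Then $r^{k'}\sigma^{-\gamma'}\leqslant\sigma^{-n}$ for $X\leqslant1$. On $[1/r,T]$, comparison at the two endpoints shows that $r^{k'}\sigma^{-\gamma'}\leqslant r^n$, and that $r^{k'}\sigma^{-\gamma'}\leqslant r^{n-1}/\sigma$ if $e'\geqslant1$. For $n\geqslant3$ the spherical integral gains $X^{-1}$ by \eqref{A1}. So these integrands are $O_*(\E_n)$, and so is the one coming from the Taylor remainder. Lemma \ref{Lrem} applies to them.

Suppose that $\beta'<n$. Then $\gamma'>e'$, and the integral over $[T,\infty)$ is $O_*(r^{n-1})$. Here we use \eqref{A1} if $n\geqslant3$, and $e'\geqslant1$ if $n=2$. The integral over $[1,\infty)$ is evaluated by \eqref{A2} with $w=z(1-\mu)$. The kernels $(1-\mu)^{\gamma'-1}(\ln(1-\mu))^{p'}$ are integrable on $\Sp$. This justifies exchanging the integrals, and shows that the resulting coefficients are smooth in $\omega$.
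\end{proof}

\subsection{Step B. Products of diffusion waves}
Let $W'$ be a finite sum of admissible terms with constant term $M$. In
\[
\chi e^{\lambda\sigma}(W'+\Wr)(1,\omega z/\lambda)
\]
we expand $z/\lambda$ and $e^{(\lambda-z)\sigma+\nu Y}$ in powers of $z$ at fixed $Y$, and we drop $\chi$. Up to $O_*(\sigma^{-n/2})$ in the norm $\|\F^{-1}\cdot\|_{\sigma,0}$, the result is a finite sum $V[W']$ of \emph{waves}
\begin{equation}\label{wave}
e^{z\sigma-\nu Y}Y^mz^\alpha(\ln z)^p\,c(\omega),\qquad c\in\mathcal C^\infty(\Sp,\R^{1+n}).
\end{equation}
Each pair $(\alpha,p)$ is admissible, and arises from a pair of $W'$ by adding a nonnegative integer to the exponent. The only wave with $\alpha<1$ is $V^0$. For $n=2$, $V[W']$ also contains the \emph{resonant wave} $e^{z\sigma-\nu Y}\Wr(1,\omega)$, to which we assign the pair $(3/2,0)$. Let $U[W']=\re\F^{-1}V[W']$.

\begin{lemma}\label{Lprod}
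For $Y\leqslant1$,
\[
\F Q(U[W'],U[W'])=m^0+\Rs[h-h(0)]+\text{finitely many multipoles of excess}\geqslant1+O_*(\E_n).
\]
Two waves with pairs $(\alpha',p')$ and $(\alpha'',p'')$ produce multipoles of order $\beta=(n+\alpha'+\alpha''+k)/2$, with $p\leqslant p'+p''$. If neither wave is resonant and $\cos\frac\pi2(\alpha'-\alpha''-k)=0$, then the multipole with $p=p'+p''$ vanishes.
\end{lemma}
\begin{proof}
The product of $V^0$ with itself is described by \eqref{f0b}, so let $\alpha'+\alpha''\geqslant1$. Put $\zeta=\sqrt\sigma\,\xi$. A wave has the form $e^{z\sigma}\sigma^{-\alpha/2}\sum_{l\leqslant p}(\ln\sigma)^lS_l(\zeta)$, where $|\nabla^mS_l|\lesssim|\zeta|^{-m}e^{-c|\zeta|^2}$ for all $m$. For the waves \eqref{wave}, $i^{-\alpha}S_p$ is real. We insert two such symbols $S',S''$ into \eqref{conv} and use \eqref{coord}.

In $I_+$ the phase is $2\sigma\rho$. We cut off smoothly at $\rho\simeq r+1/\sigma$ and integrate by parts $n+1$ times outside this region. This gives the bound $O_*\big(\sigma^{-1/2}(r^n+\sigma^{-n})\big)=O_*(\E_n)$.

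Apart from the powers of $\ln\sigma$, the contribution to $I_-$ is
\[
\sigma^{-\frac{n+\alpha'+\alpha''}2}\int_\Sp e^{z\sigma\mu}G(\theta,\zeta)\dd\theta,\qquad G=\int_{|\zeta|/2}^\infty Q\big(S'(\eta_+),\overline{S''(\eta_-)}\big)|\eta_+||\eta_-|\varrho^{n-3}\dd\rho,
\]
where \eqref{coord} is used with $\zeta$ in place of $\xi$. For $\rho\geqslant2|\zeta|$ the integrand is smooth in $\zeta$, and its derivatives of order $k$ are $O(\rho^{n-1-k}e^{-c\rho^2})$. The region $\rho\leqslant2|\zeta|$ contributes $O(|\zeta|^n)$, both to $G$ and to the integrals of the Taylor terms. Hence
\[
G=\sum_{k\leqslant n-2}G_k(\theta,\zeta)+O(|\zeta|^{n-1}),
\]
where $G_k$ is a homogeneous polynomial of degree $k$ in $\zeta$, smooth in $\theta$. The remainder contributes $O_*(r^{n-1}/\sigma)=O_*(\E_n)$.

The substitution $\zeta\mapsto-\zeta$ exchanges $\eta_+$ and $\eta_-$. So exchanging $S'$ and $S''$ turns $G(\theta,\zeta)$ into $\overline{G(\theta,-\zeta)}$. After the two are added, the term of degree $k$ is a real polynomial in $i\zeta$. It thus gives a multipole of order $\beta$ and excess $\alpha'+\alpha''$. For the top power of $\ln\sigma$ and nonresonant waves, $G_k=i^{\alpha'-\alpha''}G_k^\circ$ with $G_k^\circ$ real. The sum is then $2\cos\big(\frac\pi2(\alpha'-\alpha''-k)\big)G_k^\circ(\theta,i\zeta)$.
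\end{proof}

\subsection{Step C. Proofs of Theorem \ref{Texp} and Corollary \ref{Cor}}
\emph{Existence of the expansion.} Lemmas \ref{Lreg} and \ref{Lrem}, with $\beta=n/2$, give \eqref{Wj} for $j=1$. Assume \eqref{Wj} for some $j\geqslant1$. By Proposition \ref{Pfreeze}, $\|U-U[W_j]\|_{\sigma,0}\lesssim_*\sigma^{-\alpha_j/2}$. By \eqref{prod} and Lemma \ref{Lprod},
\[
\widehat f=m^0+\Rs[h-h(0)]+\text{multipoles}+E,\qquad E=O_*(\E_{\alpha_{j+1}})\quad\text{for }Y\leqslant1.
\]
The function $E$ is regular, because $\Rs$ vanishes for $X<1$. We insert this into \eqref{W} and apply Lemmas \ref{Lreg}--\ref{Lint}, and also Lemma \ref{Llog} if $n=2$. This expands $W$ up to $O_*(r^{\alpha_{j+1}})$.

It remains to check that the new terms are admissible. Polynomials have generation $0$. A multipole of order $\beta<n$ comes from two waves with $\alpha'+\alpha''+k<n$. One of them, say the second, has $\alpha''<n/2=\alpha_1$. Thus $\alpha''\in\mathbb N_0$ and $p''=0$.

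If the first wave is resonant, then $\alpha''=k=0$, and the output is the admissible term $C_1(a,\delta)M^3z^{7/4}$ of generation $3$. Otherwise the cosine in Lemma \ref{Lprod} equals $\pm\cos\pi(\beta-n/2)$. Let $\mathrm g'$ be the generation of $(\alpha',p')$. There are three cases.
\begin{itemize}
\item If $\alpha'\notin\mathbb Z$, the denominator of $\beta$ is twice that of $\alpha'$, and the power of the logarithm does not increase.
\item If $\alpha'\in\mathbb Z$ and $n$ is odd, the multipoles with $\beta\in\mathbb Z$ vanish. Only half-integers occur, without logarithms.
\item If $\alpha'\in\mathbb Z$ and $n$ is even, the power of the logarithm is at most $p'+1$ when $\beta\in\mathbb Z$, and at most $p'-1$ when $\beta\in\frac12+\mathbb Z$.
\end{itemize}
In each case the output has generation at most $\mathrm g'+1$. Its exponent is at least $(n+\alpha')/2\geqslant\alpha_{\mathrm g'+1}$, so it is admissible. This proves \eqref{Wj} for all $j$. Coefficients of an expansion in powers and logarithms are unique, and the assertion on amplitudes follows from Proposition \ref{Pfreeze}.

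\medskip
\emph{The coefficients $c_j$.} By the preceding argument, the pair $(\alpha_{j+1},p_{j+1})$ can arise only from $\mathrm g'=j$, $\alpha'=\alpha_j$ and $\alpha''=k=l=0$. Apart from the resonant term, it therefore comes only from $V^0$ and the wave $c_je^{z\sigma-\nu Y}z^{\alpha_j}(\ln z)^{p_j}(1,\omega)$. By induction $c_j$ is a constant. The multipole with $k=0$ of these two waves is the derivative $\partial_\alpha^{p_j}$, at $\alpha=\alpha_j$, of
\[
\frac{\iota_j(a+1)Mc_j}{2(2\pi)^n}\cos\frac{\pi\alpha}2\int_0^\infty e^{-\delta\sigma\rho^2}\rho^{\alpha+n-1}\dd\rho\int_\Sp e^{z\sigma\mu}\dd\theta.
\]
The radial integral is $\frac12\Gamma(\beta)(\delta\sigma)^{-\beta}$, where $\beta=(n+\alpha)/2$. We use \eqref{top} and $\Gamma(\beta)\Gamma(1-\beta)=\pi/\sin\pi\beta$. Then $c_{j+1}$ is the coefficient of $z^{\alpha_{j+1}}(\ln z)^{p_{j+1}}$ in
\[
\iota_jMc_j\,2^{-p_j}\partial_\beta^{p_j}\Big[\Omega(\beta)\frac{\cos\pi(\beta-n/2)}{\sin\pi\beta}z^\beta\Big]_{\beta=\alpha_{j+1}},
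\]
the polar part of the bracket being discarded.

For odd $n$ the quotient equals $(-1)^{(n-1)/2}$. As $\Omega(\alpha_j)=\Omega(n)+O(2^{-j})$, we obtain (i).

For even $n$ the quotient equals $(-1)^{n/2}\cot\pi\beta$. Let $2^v$ be the largest power of $2$ dividing $n$. Then $p_j=j$ for $j\leqslant v$, and $p_j=v-1$ for $j>v$. At $\beta=\alpha_{j+1}$ the cotangent has a simple pole if $j<v$, a simple zero if $j=v$, and a finite nonzero value if $j>v$. In each case $c_{j+1}$ is a nonzero multiple of $Mc_j$. For $j>v$,
\[
c_{j+1}=(-1)^{n/2}2^{2-v}M\Omega(\alpha_{j+1})\cot(\pi\alpha_{j+1})\,c_j,\qquad|\cot\pi\alpha_{j+1}|\simeq2^j.
\]
For $n=2$ and $j=2$ the resonant term must be added. This gives $c_3=C_1M^3+C_2M^4$ with $C_2=C_2(a,\delta)\neq0$, which vanishes for at most one $M\neq0$. Thus (ii) holds.\qed

\begin{proof}[Proof of Corollary \ref{Cor}]
The first components of $U[W_j]$ give expansions of $\psi_t$ of the stated form to every order $N<n$. By \eqref{A3}, the symbol multiplying $t^{-\alpha/2}(\ln t)^p$ is uniquely determined for $\alpha<n$. For $j\geqslant3$, only one wave has exponent $\alpha_j$ and $p\geqslant p_j$. So the symbol of $t^{-\alpha_j/2}(\ln t)^{p_j}$ is $c_j(-\frac12)^{p_j}(i|\zeta|)^{\alpha_j}e^{-\nu|\zeta|^2}\neq0$. A finite sum cannot contain all these terms.
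\end{proof}

\subsection{Step D. Proof of Theorem \ref{Tend}}
\emph{Bounds for $\K$.} In this step $\eta=\rho\theta$ are ordinary polar coordinates, so that $w=z(1-\mu)$. For $0<d\leqslant1$ let $[Z]_d:=\sup_{\xi\ne0}r^{d-n}|Z(\xi)|$. Since $w$ is purely imaginary,
\[
\int_0^\infty\frac{\rho^{1-d}\dd\rho}{|\delta\rho^2+w|}\lesssim\frac{|w|^{-d/2}}d,\qquad\int_0^\infty\frac{|w|\rho^{1-d}\dd\rho}{\delta^2\rho^4+|w|^2}=\frac{\pi(\delta/|w|)^{d/2}}{4\delta\cos(\pi d/4)}.
\]
For odd $n$ the factor $z(-w)^{n-1}$ is purely imaginary, so the second integral controls $\re\K Z$. Therefore
\begin{equation}\label{Kb}
[\K Z]_{d/2}\leqslant\frac Cd[\re Z]_d\quad\text{for all }n,\qquad[\re\K Z]_{d/2}\leqslant\frac{|M|\Omega(n-d/2)}{\cos(\pi d/4)}[\re Z]_d\quad\text{for odd }n.
\end{equation}
Moreover, $\int_0^\infty\rho^{1-d}(\delta\rho^2+w)^{-1}\dd\rho$ is a real multiple of $w^{-d/2}$. Differentiating in $d$, we see that $\K$ maps a term $c(\omega)z^{n-d}(\ln z)^p$ to a finite sum of such terms with exponent $n-d/2$.

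\medskip
\emph{An equation for the tail.} Let $Z:=\chi(W-W_{j_0})$, so that $Z=O_*(r^{n-1/2})$. We claim that
\begin{equation}\label{renewal}
Z=Z_0+\K Z+H,\qquad H=O_*(r^n)\quad\text{for }r\leqslant r_0,
\end{equation}
where $Z_0$ is a finite sum of admissible terms.

Put $V_Z=e^{z\sigma-\nu Y}Z\,(1,\omega)$. By Proposition \ref{Pfreeze}, $U=U[W_{j_0}]+\re\F^{-1}V_Z+O_*(\sigma^{-n/2})$ in the norm $\|\cdot\|_{\sigma,0}$. In the same norm, $U[W_{j_0}]-U^0=O_*(\sigma^{-1/2})$ and $\F^{-1}V_Z=O_*(\sigma^{1/4-n/2})$. Hence
\[
f=Q(U[W_{j_0}],U[W_{j_0}])+2\re Q(U^0,\F^{-1}V_Z)+O_*(\sigma^{-n})\quad\text{in }L^1.
\]
We have $\F Q(U^0,\F^{-1}V_Z)=(2\pi)^{-n}\int Q\big(\widehat{U^0}(\xi-\eta),V_Z(\eta)\big)\dd\eta$. In $\widehat{U^0}$ we replace $|\xi-\eta|$ by $\rho-r\mu$ in the phase and by $\rho$ in the Gaussian, and we replace the direction of $\xi-\eta$ by $-\theta$. The result is
\[
N(\sigma,\xi):=\frac M{2(2\pi)^n}\int e^{-\delta\sigma\rho^2}Z(\eta)\big((a+1)e^{z\sigma\mu}+(a-1)e^{2i\sigma\rho-z\sigma\mu}\big)\dd\eta.
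\]
The oscillating factors change by $O(\min\{1,\sigma r^2/\rho\})=O(r\sqrt{\sigma/\rho})$. So the total error is at most
\[
C\int e^{-\nu\sigma\rho^2}|Z(\eta)|\Big(r\sqrt{\sigma/\rho}+r\sqrt\sigma+\frac r\rho\Big)\dd\eta\lesssim_*\sigma^{-n}X\leqslant\E_n.
\]
The function $m_Z:=N(\sigma,\xi)+\overline{N(\sigma,-\xi)}$ is regular and is $O_*(\sigma^{1/4-n})$. For $Y\leqslant1$ we have $\kappa\lambda z^{-1}e^{-\lambda\sigma}-e^{-z\sigma}=O(r+Y)=O(X\sigma^{-1/2})$. The product of this difference with $m_Z$ is thus regular and $O_*(\E_n)$. Furthermore, $z\int_0^1e^{-z\sigma}m_Z\dd\sigma$ is a polynomial up to $O(r^n)$, and $r\int_T^\infty|m_Z|\dd\sigma=O(r^n)$. We argue as in Step C, now using Lemma \ref{Lrem} with $\beta=n$, and obtain
\[
W=\text{finitely many admissible terms}+z\int_0^\infty e^{-z\sigma}m_Z\dd\sigma+O_*(r^n).
\]
The middle term equals
\[
\frac{(a+1)Mz}{(2\pi)^n}\int\frac{\re Z\dd\eta}{\delta\rho^2+w}+\frac{(a-1)Mz}{2(2\pi)^n}\int\Big(\frac Z{\delta\rho^2-2i\rho+z(1+\mu)}+\frac{\bar Z}{\delta\rho^2+2i\rho+z(1+\mu)}\Big)\dd\eta.
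\]
In the first integral we expand the fraction in powers of $w$ up to degree $n-2$. The coefficients are integrable, and the remainder is exactly $\K Z$. In the second integral, the region $\rho\leqslant2r$ contributes $O_*(r^{2n-3/2})=O(r^n)$. For $\rho\geqslant2r$ the denominators have modulus at least $\rho$. Expanding in $z$ gives a polynomial and a remainder $O\big(r^n\int|Z|\rho^{-n}\dd\eta\big)=O(r^n)$. This proves \eqref{renewal}.

\medskip
\emph{Iteration.} We have $[Z]_1<\infty$, so $\K Z=O(r^{n-1/2})$ on $\R^n$. By \eqref{renewal}, the exponents in $Z_0$ then lie in $[n-\frac12,n-d_0)$ for some $d_0\in(0,\frac12)$. Define $H$ on all of $\R^n$ by \eqref{renewal}. For $r>r_0$ we have $H=-Z_0-\K Z=O(r^{n-d_0})$. Hence $[H]_d\lesssim d^{-C}$ for $0<d\leqslant d_0$. Iterating \eqref{renewal} gives
\[
Z-\sum_{j<J}\K^jZ_0=\K^JZ+\sum_{j<J}\K^jH.
\]
We apply \eqref{Kb} repeatedly, starting from $[Z]_1$ for the first term and from $[H]_d$ with $d=d_02^{j-J}$ for $\K^jH$. For even $n$, the product of the constants is at most $C^J\prod_{l<J}2^l\leqslant C^J2^{J^2/2}$. For odd $n$ we use the second inequality in all steps but the last, and the product is at most $C^J$. This proves \eqref{unif}. By uniqueness of the coefficients, the series is a regrouping of the one in Theorem \ref{Texp}.

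By Proposition \ref{Pfreeze}, \eqref{unif} implies \eqref{amp} for $W^{[J]}+\Wr$, uniformly in $J$. The error is $O_*(t^{-n/2})$ plus the right-hand side of \eqref{unif} at $r=t^{-1/2}$. For $J=J(t)$ we have
\[
t^{2^{-J}}\leqslant e,\qquad C^J\lesssim_*1,\qquad2^{J^2/2}\lesssim_*\exp\frac{(\ln\ln t)^2}{2\ln2}.
\]
This gives (ii) and the first part of (i).

Finally, let $n$ be odd and $|M|<M_{\rm c}$. The parts of $Z_0$ in $r\leqslant1$ and in $r>1$ have finite norms $[\cdot]_1$ and $[\cdot]_{d_0}$, respectively. The second constant in \eqref{Kb} equals $\frac{|M|}{2M_{\rm c}}(1+O(d))$. Hence $|\K^jZ_0|\lesssim(|M|/M_{\rm c})^jr^{n-2^{-j}}$ for $r\leqslant1$. The series therefore converges uniformly, and its tail from $j=J$ on also obeys \eqref{unif}.\qed

\section{First- and second-order profiles for $n=1$}
Here we adapt the construction of \cite{BPW}. Let $G(t,y)$ be the heat kernel of $\partial_t-\nu\partial_y^2$, and put $\mathsf m=(a+1)M/(2\delta)$ and $\phi=1+(e^{\mathsf m}-1)\int_{-\infty}^yG$. Define
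\[
v_0=\frac\delta{a+1}\partial_y\ln\phi,\qquad v_1=\mathsf c\,e^{\mathsf m}\,\partial_y\Big(\frac{G*y_+^{-1/2}}\phi\Big),\qquad\mathsf c=\frac{a+1}{2\sqrt2}\|v_0(1)\|_{L^2}^2,
\]
and $\Theta(y)=\int_{-\infty}^y\big(v_0-\frac M2G\big)(1,y')\dd y'$. Then $v_0=t^{-1/2}g_0(y/\sqrt t)$ and $v_1=t^{-3/4}g_1(y/\sqrt t)$. The functions $g_0$ and $\Theta$ belong to the Schwartz class, while $g_1$ and its derivatives are $O(\langle y\rangle^{-3/2})$.

\begin{theorem}\label{T1}
Let $n=1$, and let $\epsilon=\|(\psi_0,\psi_1,\psi_2)\|_{\mathcal A_s}$ be small enough. For $t\geqslant1$, $\ell=0,1$ and $0\leqslant k\leqslant s+1-\ell$,
\begin{align}
\Big\|\partial_t^\ell U(t)-\sum_\pm(1,\pm1)\big(\partial_y^\ell(v_0+v_1)\big)(t,t\pm\cdot)\Big\|_{\dot H^k}&\lesssim t^{-\frac14-\frac{k+\ell}2-\frac38},\label{1a}\\
\Big\|\psi(t)-MJ_0(t)-\sum_\pm\Theta\Big(\frac{t\pm\cdot}{\sqrt t}\Big)\Big\|_{L^2}&\lesssim t^{\frac16}.\label{1b}
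\end{align}
\end{theorem}

\begin{remark}
If $M\ne0$, then $\Theta\neq0$ and $v_1\neq0$. So the linear diffusion waves do not describe $U$ even to first order. The relative distance from $U$ to the Burgers waves is exactly of order $t^{-1/4}$, and $\|\psi-MJ_0\|_{L^2}\simeq t^{1/4}$.
\end{remark}

\begin{proof}
We write $g\approx g'$ if $\|g-g'\|_{t,s+1}\lesssim t^{-3/8}$ for $t\geqslant1$. Put
\begin{gather*}
\D g(t)=\frac12\partial_y\int_1^tG(t-\sigma)*g(\sigma)\dd\sigma,\qquad\widetilde g(\sigma,y)=g(\sigma,2\sigma-y),\\
q(v,v')=(a+1)(v^2+v'^2)+2(a-1)vv'.
\end{gather*}
By \eqref{Duh}, $\D g\approx0$ whenever $\|g\|_{L^1}+\|g\|_{\sigma,s+1}\lesssim\sigma^{-7/8}$.

\emph{Step 1. The system.} Define real functions $v^\pm(t,y)$ by $\widehat{v^\pm}(t,r)=\frac12e^{-zt}u(t,\pm r)$ for $r>0$. By \eqref{fdec} and \eqref{Duh}, $\|v^\pm\|_{t,s+7/4}\lesssim\epsilon$. Proposition \ref{Pred} and $\chi|z/\lambda-1|\lesssim r^{3/4}$ give
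\begin{equation}\label{1U}
\Big\|\partial_t^\ell U-\sum_\pm(1,\pm1)(\partial_y^\ell v^\pm)(t,t\pm\cdot)\Big\|_{t,s+1-\ell}\lesssim t^{-\frac\ell2-\frac38}\qquad(\ell=0,1).
\end{equation}
Thus $f(\sigma,\pm(y-\sigma))=q(v^\pm,\widetilde{v^\mp})+O(\sigma^{-7/8})$, both in $L^1$ and in $\|\cdot\|_{\sigma,s+1}$. Moreover $|\chi\kappa\lambda e^{(\lambda-z)t}-ze^{-\nu r^2t}|\lesssim r^{7/4}e^{-cr^2t}$. So \eqref{u} and \eqref{Duh} yield
\begin{equation}\label{sys}
v^\pm\approx\tfrac M2G+\D q(v^\pm,\widetilde{v^\mp}).
\end{equation}

\emph{Step 2. Sources on the opposite front.} Let $g=\sigma^{-\beta-1/2}g_*(y/\sqrt\sigma)$, where $g_*$ is a Schwartz function and $\beta\in\{\frac12,\frac34\}$. Then
\[
\F\D\widetilde g=\frac z2\int_1^te^{-2z\sigma}\sigma^{-\beta}b(\sigma)\dd\sigma,\qquad b(\sigma)=e^{-\nu r^2(t-\sigma)}\widehat g_*(-\sqrt\sigma\,r),
\]
and $|b'(\sigma)|\lesssim(t\sigma)^{-1/2}\langle\sqrt t\,r\rangle^{-L}$ for every $L$. By an integration by parts, replacing $b(\sigma)$ by $b(0)$ costs $O_*(t^{-1/2}\langle\sqrt t\,r\rangle^{-L})$. Extending the integral to $(0,\infty)$ then costs $O((r+t^{-\beta})e^{-\nu r^2t})$. Hence
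\[
\D\widetilde g\approx\F^{-1}\big(2^{\beta-2}\Gamma(1-\beta)\widehat g_*(0)z^\beta e^{-\nu r^2t}\big).
\]
Since $y_+^{-1/2}$ has the Fourier transform $\sqrt\pi z^{-1/2}$, we obtain
\[
(a+1)\D\widetilde{v_0^2}\approx\mathsf c\,\partial_yG*y_+^{-1/2},\qquad\D\widetilde{v_0v_1}\approx0.
\]

\emph{Step 3. The approximate solution.} By the Cole-Hopf transformation, $v_0$ solves $\partial_tv-\nu\partial_y^2v=\frac{a+1}2\partial_y(v^2)$ and starts from a point mass $M/2$. The function $v_1$ solves the linearization of this equation at $v_0$. It starts from $\mathsf c\,\partial_yy_+^{-1/2}$, because $\phi(0,y)=e^{\mathsf m}$ for $y>0$. By Duhamel's formula, $\bar v:=v_0+v_1$ satisfies
\[
\bar v\approx\tfrac M2G+\mathsf c\,\partial_yG*y_+^{-1/2}+(a+1)\D(v_0^2+2v_0v_1).
\]
The products $v_1^2$, $\widetilde v_1^{\,2}$ and $\bar v\,\widetilde{\bar v}$ are $O(\sigma^{-1})$ in $L^1$ and in $\|\cdot\|_{\sigma,s+1}$. This follows from \eqref{prod} and the decay of $g_0$ and $g_1$. By Step 2, the pair $(\bar v,\bar v)$ therefore also satisfies \eqref{sys}.

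Let $\mathcal N(t)=\max_\pm\sup_{1\leqslant\sigma\leqslant t}\sigma^{3/8}\|v^\pm-\bar v\|_{\sigma,s+1}$. Since $\|v^\pm\|_{\sigma,s+1}+\|\bar v\|_{\sigma,s+1}\lesssim\epsilon$, the estimates \eqref{prod} and \eqref{Duh} give $\mathcal N\leqslant C+C'\epsilon\mathcal N$, with $C'$ independent of the data. So $\mathcal N$ is bounded, and \eqref{1U} proves \eqref{1a}.

\emph{Step 4. The potential.} Let $R$ be the function inside the norm in \eqref{1b}. By \eqref{1a}, $\|R_x\|_{L^2}\lesssim t^{-1/2}$. Thus the frequencies $r\geqslant t^{-2/3}$ contribute $O(t^{1/6})$. For $r\leqslant r_0$, \eqref{u} and \eqref{fdec} give $u/\lambda-Me^{zt-\nu r^2t}/z=O(t^{1/2})$. The Fourier transforms of the terms containing $\Theta$ are $O(t^{1/2})$ as well. By Proposition \ref{Pred}, the frequencies $r\leqslant t^{-2/3}$ therefore contribute $O(t^{1/2-1/3})$.
\end{proof}

\section{Final remarks}
We have not optimized the power of $\ln t$ in Theorem \ref{Tend}. In even dimensions, the factor $\exp\big((\ln\ln t)^2/(2\ln2)\big)$ agrees with the size of the smallest term $c_jz^{\alpha_j}(\ln z)^{p_j}$, up to $1+o(1)$ in the exponent. We have not proved that it is unavoidable for profiles of a different form. For $n=1$ we have treated only the first two orders.

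\appendix
\section{Tools from asymptotic analysis}
\emph{Stationary phase} \cite[Chapter VIII]{Stein}. For $g\in\mathcal C^\infty(\Sp)$ and $X\geqslant1$,
\begin{equation}\label{A1}
\int_\Sp e^{iX\mu}g\dd\theta=\begin{cases}O(X^{-1})&\text{if }n\geqslant3,\\2\sqrt{2\pi/X}\,g(1)\cos(X-\frac\pi4)+O(X^{-3/2})&\text{if $n=2$ and $g=g(\mu)$ is even}.\end{cases}
\end{equation}
The constants are controlled by finitely many derivatives of $g$.

\emph{Exponential integrals} \cite[Section 8.19]{NIST}. For $\gamma>0$ and $w\in i\R\setminus\{0\}$,
\begin{equation}\label{A2}
\int_1^\infty e^{-w\sigma}\sigma^{-\gamma}\dd\sigma=\Gamma(1-\gamma)w^{\gamma-1}-\sum_{m\geqslant0}\frac{(-w)^m}{m!\,(m+1-\gamma)}.
\end{equation}
The poles at integer $\gamma$ cancel, and the identity may be differentiated in $\gamma$. For $\gamma=1$ the value is $-\gamma_{\rm E}-\ln w+O(w)$. For $|w|\leqslant2$, splitting at $\sigma=1/|w|$ and integrating by parts bounds all the integrals $\int_1^Re^{-w\sigma}\sigma^{-\gamma}(\ln\sigma)^p\dd\sigma$ by $C(1+|w|^{\gamma-1})\ln^{p+1}(4/|w|)$.

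\emph{Markov's inequality.} A polynomial $g$ of degree $D$ in one variable satisfies $\|g'\|_{L^\infty(0,1)}\leqslant2D^2\|g\|_{L^\infty(0,1)}$.

\emph{Norms of diffusion waves.} For $S\in L^2$, as $t\to\infty$,
\begin{equation}\label{A3}
\big\|\re\F^{-1}\big(e^{it|\xi|}S(\sqrt t\,\xi)\big)\big\|_{L^2}^2=\frac{t^{-n/2}}{2(2\pi)^n}\big(\|S\|_{L^2}^2+o(1)\big).
\end{equation}
Indeed, the cross term $\int e^{2i\sqrt t|\zeta|}S(\zeta)S(-\zeta)\dd\zeta$ tends to zero by the Riemann-Lebesgue lemma. This argument goes back to \cite{Ikehata}.

\end{document}
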